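\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cqfd}{\hfill$\Box$}
\newcommand{\fini}{\hfill$\diamond$}
\newenvironment{proof}{\noindent\emph{Proof. }}{\cqfd\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}\newtheorem{definition}[thm]{Definition}}

\title{Similarity classes of canonical bases of higher-level $q$-deformed Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the exact point at which the canonical basis of a weight subspace of a higher-level Fock space stabilizes. We also prove that two weight subspaces of depth at least $2$ have the same transition matrices, up to an arbitrary relabelling, if and only if they are Scopes equivalent.
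\end{abstract}

\section{Introduction}

To a multi-charge $\bd s\in\mZ^l$ is attached a level $l$ representation $\Fq[\bd s]$ of $U_q(\widehat{\mathfrak{sl}}_n)$, with a standard basis labelled by $l$-multi-partitions \cite{JMMO} and two canonical bases \cite{U}. The transition matrices compute decomposition numbers of cyclotomic rational Cherednik algebras \cite{RSVV,L,W1}. Yvonne \cite{Y1} calls the canonical bases of two weight subspaces \emph{similar} if their transition matrices agree after a relabelling. Extending the bijections of Scopes \cite{S}, he proved that, for fixed residues modulo $n$, the similarity class is constant once all $s_b-s_{b+1}\ge nN_0+n(l^2+l+3)$. Here $N_0$ is the number of $0$-nodes. He conjectured that this bound can be replaced by the total number of nodes.

Later work has improved the \emph{sufficient} conditions for similarity. A bound of the conjectured size follows from \cite{R} and \cite{RSVV}; see also \cite{I}. Scopes classes were described by Richards \cite{Ri} for $l=1$, by Webster \cite{W2} as chambers of a hyperplane arrangement, and explicitly for Ariki--Koike algebras by Chuang and Tan \cite{CT}. These results do not say whether different Scopes classes can have the same matrices. For symmetric groups the analogous question is studied by Sambale \cite{Sa}, and is answered for weight $2$ and hook cores by Danz and Erdmann \cite{DE}.

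We give \emph{necessary and sufficient} conditions, in three theorems. The \emph{depth} of a weight $w$ of $\Fq[\bd s]$ is the largest $d$ such that $w+d\delta$ is a weight. For $l=1$ it is the usual $n$-weight of a block.

\begin{enumerate}
\item Theorem \ref{T1} determines, for every weight, exactly which multi-charges with given residues have the same transition matrices, the multi-partitions being kept as labels. Sufficiency is the level-rank dual of Webster's chamber argument. Necessity shows that none of the walls can be removed.
\item Theorem \ref{T2}, our main result, is a converse to the theorems of Scopes and Yvonne. Weight subspaces of depth at least $2$ have similar canonical bases only if they have the same $n$ and $l$ and are Scopes equivalent. This classifies the corresponding blocks of Cherednik categories $\mathcal O$ up to equivalence (Corollary \ref{Morita}). The theorem is false if depth $1$ is allowed, and we do not classify similarity in depths $0$ and $1$.
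\item Theorem \ref{T3} is the optimal form of Yvonne's stabilization theorem. It gives the exact threshold for each weight. The best bound depending only on $n$ and $d$ turns out to be $n(d+1)-1$.
\end{enumerate}

The method is to read an oriented graph with signs from the derivative of the bar involution at $q=1$, and to reconstruct the weight subspace from this graph.

\medskip
\noindent\emph{Notation.} Throughout, $n\ge2$, $l\ge1$ and $[n]=\{1,\dots,n\}$. A partition $\lambda$ has $\ell(\lambda)$ parts and $h_k(\lambda)$ hooks of length $k$, so that $\sum_kh_k(\lambda)=|\lambda|$.

\section{Higher-level $q$-deformed Fock spaces}

This section recasts material from \cite{U,Y1,W2} in a form that is symmetric in $n$ and $l$.

\subsection{The standard basis and the blocks}

A \emph{position} is a triple $p=(a,b,m)\in[n]\times[l]\times\mZ$. It has \emph{row} $a$, \emph{column} $b$, \emph{level} $m$ and \emph{runner} $(a,b)$. We identify it with the integer $a+n(b-1)+nlm$. Two distinct runners are \emph{collinear} if they share a row or a column.

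A \emph{configuration} $X$ is a set of positions containing all very negative integers and no very positive ones. Its elements are \emph{beads}, and the other positions are \emph{holes}. If $k_1>k_2>\cdots$ are the beads, then $|X\rangle=u_{k_1}\wedge u_{k_2}\wedge\cdots$ is the standard basis vector $|\bd\lambda,\bd s\rangle$ determined by
$$\{a+nm\mid (a,b,m)\in X\}=\{s_b+\lambda^{(b)}_i-i+1\mid i\ge1\}\qquad(b\in[l]).$$
The levels of the beads on the runner $(a,b)$ form a set $\{c_{ab}+\lambda^{ab}_i-i\mid i\geq 1\}$, where $c_{ab}\in\mZ$ and $\lambda^{ab}$ is a partition. We say that $X$ lies \emph{over} the matrix $c$, and we put $|X|=\sum|\lambda^{ab}|$. The column sums of $c$ are the $s_b$. The \emph{relative level} of $(a,b,m)$ is $m-c_{ab}$.

A hook of length $k$ of $\lambda^{ab}$ is a bead with a hole $k$ levels below it. Hence the runner has $k+2h_k(\lambda^{ab})$ pairs of positions at distance $k$ that contain exactly one bead.

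A \emph{block} $B$ is the set of configurations labelling a weight subspace $\Fq[\bd s]\langle w\rangle$. Put $\omega(a,b,m)=(e_a,e_b,m)\in\mZ^n\oplus\mZ^l\oplus\mZ$. By the weight formulas \cite[Cor.~2.5]{Y1}, $X$ and $Y$ lie in the same block if and only if
$$\textstyle\sum_{p\in X\setminus Y}\omega(p)=\sum_{r\in Y\setminus X}\omega(r).$$
Equivalently, their matrices have the same row and column sums, and $\frac12\sum c_{ab}^2+|X|$ has the same value for both. The depth of $B$ is therefore $d=\max_{X\in B}|X|$. Clearly $d\le N_0$.

\subsection{Straightening rules and canonical bases}

For $p=(a,b,m)$ and $p'=(a',b',m')$ put
$$D(p,p')=2(m'-m)+\sgn(a'-a)+\sgn(b'-b).$$
If $p<p'$, then $D(p,p')\ge0$. Uglov's rules \cite[Prop.~3.16]{U} can be written as follows. Factors on the same runner anticommute. If $p<p'$ are on distinct runners, then
\begin{equation}\label{rule}
u_p\wedge u_{p'}=\gamma_0\,u_{p'}\wedge u_p+\sum\gamma_j\,u_{r_1}\wedge u_{r_2}.
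\end{equation}
The sum is over the $r_1>r_2$ with $\omega(r_1)+\omega(r_2)=\omega(p)+\omega(p')$ and $j:=\frac12\big(D(p,p')-D(r_2,r_1)\big)\ge1$. The coefficients are
$$\begin{array}{lll}
\gamma_0=-q^{-1},&\gamma_j=(q^{-2}-1)(-q)^{1-j}&\text{if }b=b',\\[1mm]
\gamma_0=q,&\gamma_j=(q^2-1)q^{j-1}&\text{if }a=a',\\[1mm]
\gamma_0=1,&\gamma_j=(q-q^{-1})\dfrac{q^j-(-q)^{-j}}{q+q^{-1}}&\text{otherwise}.
\end{array}$$
In the last case, $j$ is even exactly when $r_1,r_2$ lie on the runners of $p,p'$.

The vector $\overline{|X\rangle}$ is obtained by reversing a long initial segment of the wedge $|X\rangle$ and multiplying by the scalar $\pm q^e$ that makes the coefficient of $|X\rangle$ equal to $1$. Let $A_B(q)$ be the matrix of this involution on $B$, and let $\Delta^\pm_B(q)$ be the transition matrices of the canonical bases. The entries of $\Delta_B^+$ lie in $\mathbb N[q]$ \cite{U}.

We have $A_B(q)=\Delta_B^\pm(q)\Delta_B^\pm(q^{-1})^{-1}$, so each of the three matrices determines the other two. Blocks $B,B'$ are \emph{similar} if some bijection $B\to B'$ matches these matrices.

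\subsection{Minimal matrices}

A matrix $c$ is \emph{minimal} for $B$ if it minimizes $\sum c_{ab}^2$ among the integer matrices with the row and column sums of $B$. These are the matrices of the $X\in B$ with $|X|=d$. They describe the associated core block in the sense of Fayers \cite{F}.

Two rows $a,a'$ and two columns $b,b'$ form a \emph{rectangle}, for which we put
$$\rho=\rho(c)=c_{ab}+c_{a'b'}-c_{ab'}-c_{a'b}.$$
The corresponding \emph{swap} lowers $c_{ab},c_{a'b'}$ by $1$ and raises $c_{ab'},c_{a'b}$ by $1$. It changes $\frac12\sum c^2$ by $2-\rho$. In particular $|\rho|\le2$ if $c$ is minimal.

\begin{lemma}\label{minimal}
{\rm(i)} For fixed $a\ne a'$, the numbers $c_{a'b}-c_{ab}$ ($c$ minimal, $b\in[l]$) differ by at most $2$. The same holds with rows and columns exchanged.

{\rm(ii)} Any two minimal matrices are joined by swaps through minimal matrices.
\end{lemma}

\begin{proof}
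Let $c$ be minimal. Raising an entry $c_{ab}$ by $1$ costs $\frac12+c_{ab}$, and lowering it costs $\frac12-c_{ab}$. No alternating cycle of such operations has negative cost. So there are real potentials $u_a,v_b$ with $|c_{ab}-u_a-v_b|\le\frac12$ for all $a,b$.

On matrices $\tilde c$ with the given sums, $\sum\tilde c_{ab}^2-\sum(\tilde c_{ab}-u_a-v_b)^2$ is constant. Hence $\tilde c$ is minimal if and only if it satisfies the same inequalities. This gives (i).

The entries that can vary are those with $u_a+v_b\in\frac12+\mZ$. They form submatrices with disjoint sets of rows and of columns. On each of these, $\tilde c_{ab}-u_a-v_b+\frac12$ is a $0$-$1$ matrix with prescribed row and column sums. Any two such matrices are joined by swaps, by Ryser's interchange theorem \cite{Ry}.
\end{proof}

\subsection{Active roots and Scopes equivalence}

A \emph{row root} is a triple $\alpha=(a,a',k)$ with $a\ne a'$ and $k\in\mZ$. We put $-\alpha=(a',a,-k)$. An \emph{$\alpha$-move} takes a bead from some $(a,b,m)$ to a hole at $(a',b,m+k)$. The root is \emph{positive} if such moves increase the position, and \emph{negative} otherwise. \emph{Column roots} $(b,b',k)$ are defined in the same way.

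The number of $\alpha$-moves of $X$ minus its number of $(-\alpha)$-moves is
$$\langle B,\alpha\rangle=\textstyle\sum_b(c_{ab}-c_{a'b}+k),$$
which depends only on the block. We call $\alpha$ \emph{active} for $B$ if both $\alpha$-moves and $(-\alpha)$-moves occur in $B$. In that case a single $X\in B$ admits both.

\begin{lemma}\label{active}
Let $\kappa^-$ and $\kappa^+$ be the least and greatest values of $c_{a'b}-c_{ab}$ ($c$ minimal, $b\in[l]$). Then $(a,a',k)$-moves occur in $B$ if and only if $k>\kappa^--d$. Hence $(a,a',k)$ is active if and only if $\kappa^--d<k<\kappa^++d$. The same holds for column roots.
\end{lemma}

\begin{proof}
Let $k>\kappa^--d$. Choose $c$ and $b$ attaining $\kappa^-$, and put the partition $(d)$ on the runner $(a,b)$. The highest bead of this runner can make the move.

Conversely, let an $(a,a',k)$-move take $X\in B$ to $M$. Put $\alpha'=(a,a',k+d)$, and let $B_0$ be the block of configurations of size $0$ over minimal matrices. If $\langle B_0,\alpha'\rangle>0$, then $\alpha'$-moves occur in $B_0$. Otherwise the block of $M$ has pairing at most $-2$ with $\alpha'$. So $M$ has a $(-\alpha')$-move, and this move leads into $B_0$. In both cases $\alpha'$-moves occur in $B_0$. This means that $c_{ab}-c_{a'b}+k+d>0$ for some minimal $c$ and some $b$.
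\end{proof}

Let $\widehat W$ be the group of the maps $(a,b,m)\mapsto(\sigma(a),\tau(b),m+u_a+v_b)$, where $\sigma,\tau$ are permutations and $u_a,v_b\in\mZ$. It acts on configurations, blocks and roots.

\begin{definition}
An element $g\in\widehat W$ is \emph{admissible} for $B$ if it preserves the sign of every root that is active for $B$. The blocks $B$ and $gB$ are then \emph{Scopes equivalent}.\fini
\end{definition}

\begin{prop}\label{scopes}
If $g$ is admissible for $B$, then $X\mapsto gX$ matches $\Delta^\pm_B$ with $\Delta^\pm_{gB}$.
\end{prop}

\begin{proof}
The group $\widehat W$ is generated by the simple reflections $\sigma_i$ and $\dot\sigma_j$ of the two affine Weyl groups, together with two rotations. The rotation $\pi$ sends $(a,b,m)$ to $(a+1,b,m)$ for $a<n$, and $(n,b,m)$ to $(1,b,m+1)$. The rotation $\dot\pi$ acts likewise on columns. Rotations preserve the signs of all roots.

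Write $g$ as a reduced word followed by rotations. The roots whose sign is changed by $g$ are those crossed by the word. So each letter is applied to a block for which its simple root is inactive (this is the argument of \cite{W2}). For $\sigma_i$ this means that $w+\alpha_i$ or $w-\alpha_i$ is not a weight, and similarly for $\dot\sigma_j$. Such a reflection preserves the matrices by \cite[Thms.~3.9 and 4.4]{Y1}, or by \cite[Thm.~20]{LM} if $l=1$.

The rotations preserve $D$, and hence the rules (\ref{rule}). They only invert pairs with $D=0$, and such factors commute. They therefore induce linear maps $|X\rangle\mapsto|\pi X\rangle$ and $|X\rangle\mapsto|\dot\pi X\rangle$ that commute with the Heisenberg operators $B_m$. They also preserve the orders on nodes that define the operators $f_i$ and $\dot f_j$, so they permute these operators. The $f_i$, $\dot f_j$ and $B_{-m}$ $(m>0)$ commute with the bar involution, and they generate the whole wedge space from the bar-invariant vectors $|\bd\emptyset,\bd r\rangle$ with $r_1\ge\dots\ge r_l\ge r_1-n$ \cite[Thm.~2.8 and Prop.~2.9]{Y1}. The rotations permute these vectors, so they commute with the bar involution.
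\end{proof}

Thus Scopes equivalence is generated by the two families of bijections of \cite{Y1} and by the rotations.

\section{Comparison of canonical bases for multi-charges with given residues}

\subsection{The Jantzen graph}

Distinct $X,Y\in B$ satisfy $|X\setminus Y|\ge2$. Suppose that $X\setminus Y=\{p,p'\}$ and $Y\setminus X=\{r,r'\}$. There are five possibilities.
\begin{itemize}
\item[*] The pair is \emph{single} if all four positions are on one runner.
\item[*] It is \emph{vertical} (resp.\ \emph{horizontal}) if $p,p'$ are on two runners of one column (resp.\ row). Then $r,r'$ are on the same two runners.
\item[*] Otherwise $p,p'$ are on opposite corners of a rectangle. The pair is \emph{diagonal} if $r,r'$ are on the same two corners, and \emph{crossed} if they are on the other two.
\end{itemize}

\begin{definition}
The \emph{Jantzen graph} $\Gamma(B)$ has vertex set $B$. Its edges are the vertical, horizontal and crossed pairs.\fini
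\end{definition}

For an edge, we choose the names so that $r$ has the column of $p$ and the row of $p'$. Put $z(p)=p/nl$. Define $f$ on $B$, up to a constant, as the sum of $z^2/2$ over the beads. Along an edge,
\begin{equation}\label{orient}
f(Y)-f(X)=\big(z(r)-z(p)\big)\big(z(r)-z(p')\big)\ne0,
\end{equation}
and the same formula holds with $r'$ in place of $r$. We write $X\succ Y$ if $f(X)>f(Y)$. For an edge this means that $r$ and $r'$ lie between $p$ and $p'$.

Let $\psi_p^*$ and $\psi_p$ be the operators of creation and annihilation on the ordinary exterior algebra, with the positions ordered by column first. (Very low positions are full throughout $B$ and may be discarded.) The \emph{sign} of the edge is
$$s(X,Y)=s(Y,X)=\langle Y|\psi_r^*\psi_p\psi_{r'}^*\psi_{p'}|X\rangle=\pm1.$$
The sign of a triangle is the product of the signs of its edges.

The next result is a form of \cite[Thm.~2.11]{Y2}, which extends \cite{RH}. We include the proof because the signs matter.

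\begin{prop}\label{derivative}
The $(Y,X)$ entry of $A_B'(1)$ is $2s(X,Y)$ if $XY$ is an edge and $X\succ Y$. It is $0$ otherwise.
\end{prop}

\begin{proof}
At $q=1$, factors anticommute within a column and commute otherwise. Put $h=q-1$. Modulo $h^2$, each of the three cases of (\ref{rule}) becomes
$$u_p\wedge u_{p'}=\gamma_0\,u_{p'}\wedge u_p+2h\sum u_r\wedge u_{r'}.$$
Here $r$ runs over the positions between $p$ and $p'$ that have the column of $p$ and the row of $p'$, and $\omega(r')=\omega(p)+\omega(p')-\omega(r)$.

When the reversed wedge is straightened, each pair of beads is transposed once. The correction terms may be evaluated at $q=1$. So each of them is $2h$ times the result of substituting $u_r,u_{r'}$ for $u_p,u_{p'}$ in $|X\rangle$. These substitutions preserve columns, so their sign is $s(X,Y)$.
\end{proof}

Consequently, \emph{a similarity is an isomorphism of oriented Jantzen graphs that preserves the signs of triangles.}

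Let $|X\setminus Y|=2$. A \emph{midpoint} of $X$ and $Y$ is a configuration obtained from $X$ by changing two of the four positions $p,p',r,r'$. Every common neighbour of $X$ and $Y$ comes from a unique midpoint, by changing two further positions.

\begin{lemma}\label{sign}
A triangle on a vertical edge $XY$ is positive if its midpoint is obtained from $X$ by moving a bead to the other runner. Otherwise it is negative. For a horizontal edge the signs are opposite.
\end{lemma}

\begin{proof}
Let $M$ be the midpoint of the triangle $XYZ$. Each of $X,Y,Z$ is obtained from $M$, up to a sign $\epsilon_X,\epsilon_Y,\epsilon_Z$, by a product of two operators $\psi,\psi^*$. We list these two operators in the same order for all three vertices.

In the first case, each vertex arises by moving a bead of $M$ inside a column, from the row of $p'$ to the row of $p$ or, for all three, the other way. Then $s(X,Y)=\epsilon_X\epsilon_Y$, and likewise for the other two edges.

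In the remaining cases all three edges are vertical. Either beads are moved along three runners of the column, or two beads are added or removed, one in each row. Regrouping the four operators in $s(X,Y)$ now gives $-\epsilon_X\epsilon_Y$, and likewise for the other two edges.

Finally, exchanging rows and columns exchanges $r$ and $r'$, which reverses the sign of every edge. Reordering the positions does not affect the signs of triangles.
\end{proof}

\subsection{The first comparison theorem}

Let $B$ be a block of $\Fq[\bd s]$, and let $\bd t\equiv\bd s\pmod n$. The multi-partitions of $B$ also label a block $B(\bd t)$ of $\Fq[\bd t]$. We have $B(\bd t)=gB$, where $g$ raises the levels of column $b$ by $(t_b-s_b)/n$. For $b\ne b'$ put
\begin{equation}\label{N}
N_{bb'}=nd+\max\big\{s_b-s_{b'}-n(c_{ab}-c_{ab'})\ \big|\ c\text{ minimal},\ a\in[n]\big\}.
\end{equation}
This number is the same for all the $B(\bd t)$, and it is congruent to $s_b-s_{b'}$ modulo $n$. For each $c$, the $n$ numbers in braces have sum $0$. Lemma \ref{minimal}(i) therefore gives
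\begin{equation}\label{bounds}
nd\le N_{bb'}\le nd+2(n-1).
\end{equation}

\begin{thm}\label{T1}
The matrices $\Delta^\pm_{B(\bd s)}$ and $\Delta^\pm_{B(\bd t)}$, labelled by multi-partitions, are equal if and only if
$$s_b-s_{b'}\ge h\iff t_b-t_{b'}\ge h$$
for all $b<b'$ and all $h\equiv s_b-s_{b'}\pmod n$ with $2n-N_{b'b}\le h\le N_{bb'}$.
\end{thm}

\begin{proof}
To the root $(b,b',k)$ with $b<b'$ attach $h=s_b-s_{b'}+n(k+1)$. The root is negative if and only if $s_b-s_{b'}\ge h$. Its image under $g$ is negative if and only if $t_b-t_{b'}\ge h$. By Lemma \ref{active}, it is active if and only if $2n-N_{b'b}\le h\le N_{bb'}$. As $g$ fixes the row roots, the stated condition says that $g$ is admissible. It is thus sufficient, by Proposition \ref{scopes}.

Conversely, suppose that $g$ changes the sign of an active column root $\beta$. Choose $X\in B$ with a $\beta$-move $p\to r'$ and a $(-\beta)$-move $p'\to r$. Making both moves gives a neighbour $Y$ of $X$. In the formula
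$$f(Y)-f(X)=\big(z(r')-z(p)\big)\big(z(r')-z(p')\big),$$
the first factor has the sign of $\beta$. The second is a difference within one column, so $g$ does not change it. Hence $g$ reverses the edge $XY$, and the matrices differ by Proposition \ref{derivative}.
\end{proof}

\begin{example}
Take $n=3$, $l=2$, $\bd s=(1,0)$, and one node of each residue. Then $d=1$, and the only minimal matrix has one entry $1$, in its first column, and zeros elsewhere. So $N_{12}=4$ and $N_{21}=5$. There are exactly three matrices, corresponding to $t_1-t_2\le-2$, to $t_1-t_2=1$ and to $t_1-t_2\ge4$. This agrees with the computations of \cite[Ex.~5.4]{Y1}, where the proved bound was $30$.\fini
\end{example}

\section{Comparison of canonical bases of arbitrary weight subspaces}

\subsection{The second comparison theorem}

\begin{thm}\label{T2}
Let $B$ and $B'$ be blocks of depths $d,d'\ge2$, for parameters $(n,l)$ and $(n',l')$. The following are equivalent.
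\begin{itemize}
\item[\rm(i)] $B$ and $B'$ are similar.
\item[\rm(ii)] There is an isomorphism of oriented graphs $\varphi:\Gamma(B)\to\Gamma(B')$ that preserves the signs of triangles.
\item[\rm(iii)] $(n,l)=(n',l')$, and $B$ and $B'$ are Scopes equivalent.
\end{itemize}
\end{thm}

\begin{remark}
Depth $1$ cannot be allowed. Take $n=2$. The level one block $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$ has depth $2$. For $\bd s=(1,0)$, the level two block $(\emptyset,(3))$, $((2),(1))$, $((2,1),\emptyset)$, $((1,1),(1))$, $(\emptyset,(1^3))$ has depth $1$. Both have
$$\Delta^+=\begin{pmatrix}1&.&.&.&.\\q&1&.&.&.\\0&q&1&.&.\\q&q^2&q&1&.\\q^2&0&0&q&1\end{pmatrix}.$$\fini
\end{remark}

Let $\mathcal O_B$ be the block of category $\mathcal O$ of the cyclotomic rational Cherednik algebra that corresponds to $B$. We use the following facts from \cite{RSVV,SVV} and \cite[Thms.~A--C]{W1}. The category $\mathcal O_B$ is the module category of a Koszul algebra with graded Cartan matrix ${}^t\!\Delta^+_B\Delta^+_B$. Koszul duality corresponds to level-rank duality.

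\begin{cor}\label{Morita}
For blocks of depth at least $2$, the abelian categories $\mathcal O_B$ and $\mathcal O_{B'}$ are equivalent if and only if $B$ and $B'$ are Scopes equivalent. In particular, for $l=1$ and each $d\geq2$ there are exactly $\frac1n\binom{nd}{n-1}$ equivalence classes of blocks of weight $d$.
\end{cor}

\begin{proof}
The graded Cartan matrix $K$ of a Koszul algebra records the radical layers of the projective modules, so it is invariant under equivalence. It determines $\Delta^+$ by an argument of Coulembier \cite{C}. Indeed, there is an $X$ with $K_{XX}=1$. For any such $X$, column $X$ of $\Delta^+$ is a unit vector, so row $X$ of $\Delta^+$ equals row $X$ of $K$. Subtract the contribution of this row from $K$, delete $X$, and repeat. Thus equivalent blocks are similar, and Theorem \ref{T2} applies.

Conversely, $\pi$ does not change the Cherednik algebra, and the admissible $\sigma_i$ induce equivalences by \cite{CR}; see \cite[Lemma 3.1]{W2}. The operations on columns reduce to these by Koszul duality. The stated number is the number of Scopes classes in level one \cite{Ri,Sa}.
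\end{proof}

We already know that (iii)$\Rightarrow$(i)$\Rightarrow$(ii) in Theorem \ref{T2}. For the rest of this section all depths are at least $2$.

\begin{definition}
Let $c$ be minimal, let $\xi$ be a runner, and let $0\le i<d$. Start from the configuration of size $0$ over $c$, and move the bead of $\xi$ at relative level $i-d$ to relative level $i$. The result $H^i_\xi\in B$ is called a \emph{hook}. The hooks $R_\xi=H_\xi^{d-1}$ and $C_\xi=H_\xi^0$ carry the partitions $(d)$ and $(1^d)$. We call them \emph{twins}, and we call $\{R_\xi,C_\xi\}$ a \emph{twin pair}.\fini
\end{definition}

Let $t(X,Y)$ be the number of common neighbours of $X$ and $Y$. Put $\nu=n+l-2$. We call $B$ \emph{small} if $\nu(2d-1)\le8$. The theorem rests on three propositions.

\begin{prop}\label{P1}
If $B$ is small, then $t\le8$ for all non-adjacent pairs. Otherwise, the maximum of $t$ over non-adjacent pairs is $\nu(2d-1)\geq9$. Among the pairs attaining it, the twin pairs are exactly those with the most edges between their common neighbours.
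\end{prop}

\begin{prop}\label{P2}
If $\varphi$ is as in {\rm(ii)} and induces a bijection on twin pairs, then {\rm(iii)} holds.
\end{prop}

\begin{prop}\label{P3}
If $B$ and $B'$ are small, then {\rm(ii)} implies {\rm(iii)}.
\end{prop}

\noindent\emph{Proof of Theorem \ref{T2} from these propositions.}
Assume (ii). By Proposition \ref{P1}, either both blocks are small, or $\varphi$ induces a bijection on twin pairs. Apply Proposition \ref{P3} or Proposition \ref{P2}.\cqfd

\subsection{Common neighbours, and proof of Proposition \ref{P1}}

\begin{lemma}\label{counts}
Fix a minimal matrix $c$, and let $\xi=(a,b)$.
\begin{itemize}
\item[\rm(a)] Let $\eta=(a',b)\neq\xi$. The edge $H^i_\xi H^j_\eta$ lies in $(n-2)d+|i+j+1-d|$ negative triangles and in
$$|i-j|+\textstyle\sum_{b'\ne b}|i-j+\rho_{b'}|$$
positive ones, where $\rho_{b'}$ refers to the rectangle $a,a',b,b'$. For a horizontal edge, exchange rows with columns and positive with negative.
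\item[\rm(b)] Let $\eta=(a',b')$ with $a'\ne a$ and $b'\ne b$. The common neighbours of $H^i_\xi$ and $H^j_\eta$ are the $2d$ hooks on the other two corners, and $|i+j+1-d+\rho|$ configurations joined to both by crossed edges.
\item[\rm(c)] A twin pair has $\nu(2d-1)$ common neighbours. They all lie over $c$.
\end{itemize}
\end{lemma}

\begin{proof}
We go through the midpoints and use Lemma \ref{sign}.

(a) Moving a bead along its runner gives the hooks on the other $n-2$ runners of the column. Removing or adding two beads gives the pairs of positions on $\xi,\eta$ whose relative levels have sum $i+j-d$ and are both non-negative or both negative. There are $|i+j+1-d|$ of these.

Moving a bead to the other runner gives, in each column, the pairs of positions in rows $a,a'$ that have a prescribed difference of levels and contain exactly one bead. There are $|i-j|$ new such pairs in column $b$, and $|i-j+\rho_{b'}|$ in column $b'$.

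(b) Moving a bead along its runner gives the hooks. Moving it to the opposite corner gives no neighbour. Removing or adding two beads gives the pairs of holes, or of beads, on the other two corners with relative levels of sum $i+j-d+\rho$.

(c) This is the case $k_1=d$, $k_2=d-1$ of the computation for single pairs below.
\end{proof}

\noindent\emph{Proof of Proposition \ref{P1}.}
Let $X,Y$ be distinct and non-adjacent, with $t=t(X,Y)>0$. Then $2\le|X\setminus Y|\le4$.

\smallskip
\emph{The case $|X\setminus Y|=4$.} A common neighbour replaces a $2$-subset of $X\setminus Y$ by a $2$-subset of $Y\setminus X$ with the same $\omega$-sum. Two distinct $2$-subsets of a $4$-set with equal sums are complementary, and then each has half of the total sum. So each of the six $2$-subsets of $X\setminus Y$ has at most two replacements, and at most two of them have two. Hence $t\le8$.

\smallskip
\emph{The case $|X\setminus Y|=3$.} Write $X\setminus Y=\{p_1,p_2,p_3\}$ and $Y\setminus X=\{r_1,r_2,r_3\}$. A path of length $2$ from $X$ to $Y$ consists, in some order, of two steps
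$$\{p_{i'},p_{i''}\}\to\{r_j,y\},\qquad\{p_i,y\}\to\{r_{j'},r_{j''}\},$$
where $\{i,i',i''\}=\{j,j',j''\}=\{1,2,3\}$. The pair $(i,j)$ determines the position $y$, and the order of the steps is determined by whether $y\in X$.

Both steps are edges. So $r_j$ lies on one of two runners determined by $p_{i'},p_{i''}$, and $r_{j'},r_{j''}$ lie on distinct runners. For fixed $i$ this cannot hold for all three values of $j$. Hence $t\le6$.

\smallskip
\emph{Single pairs.} Let the four levels be $m_1>m_2>m_3>m_4$, so that $m_1+m_4=m_2+m_3$. Put $k_1=m_1-m_3$ and $k_2=m_1-m_2<k_1$. Both $X$ and $Y$ have a hook of length $k_1$ on this runner. The only midpoints that give neighbours are those moving a bead by $\pm k_1$ or $\pm k_2$. This move must be compensated on one of the $\nu$ collinear runners $\eta$. Hence
$$t=\sum_\eta\big(k_1+k_2+2h_{k_1}(\lambda^\eta)+2h_{k_2}(\lambda^\eta)\big)\le\nu(2k_1-1)+2(d-k_1)\le\nu(2d-1).$$
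Equality requires $k_2=k_1-1$. If moreover $k_1=d$, the pair is a twin pair. If $k_1<d$, equality also requires $\nu=1$, and that the other runner carry a partition of $d-k_1$ whose hooks all have length $k_1$ or $k_1-1$. Then $k_1=2$ and $d\le4$, so $B$ is small.

\smallskip
\emph{Diagonal pairs.} Name the corners $11,12,21,22$, so that $Y$ is obtained from $X$ by lowering a bead $p$ on $11$ and raising a bead $p'$ on $22$, each by $k$ levels. Let $c$ be the matrix of $X$, and put
$$e=|\lambda^{11}|+|\lambda^{22}|\ge k,\qquad e'=|\lambda^{12}|+|\lambda^{21}|.$$
Let $S$ be the sum of the levels of $p$ and $p'$. Let $n_0$ (resp.\ $n_1$) be the number of pairs of holes (resp.\ beads), one on $12$ and one on $21$, whose levels have sum $S$. Then
$$t=2k+2h_k(\lambda^{12})+2h_k(\lambda^{21})+n_0+n_1\le2k+2e'+n_0+n_1.$$
A pair of holes and a pair of beads together determine a hook on $12$ or on $21$, and distinct choices give distinct hooks. So $n_0n_1\le e'$. If $n_0n_1>0$, then $n_0+n_1\le e'+1$ and $t\le3d$.

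Otherwise $n_0+n_1=|n_0-n_1|=|S+1-c_{12}-c_{21}|$. Now $S$ is the sum of the levels of two beads on $11$ and $22$, and also of two holes on these runners. Hence $|S+1-c_{11}-c_{22}|\le e-1$. Also $|\rho(c)|\le2+d-|X|$, since a swap cannot go below the minimum of $\sum c^2$. Therefore $n_0+n_1\le d+1-e'$, and
$$t\le2k+e'+d+1\le3d+1.$$
Equality requires $k=d$, that is, $X$ and $Y$ are hooks.

\smallskip
\emph{Conclusion.} Diagonal pairs only exist if $l\ge2$. The bounds above give $t\le8$ for small blocks. If $B$ is not small and $l\ge2$, then $3d+1<\nu(2d-1)$ unless $(n,l,d)=(2,2,3)$. The number of edges between the common neighbours of a twin pair depends only on $(n,l,d)$. So only the triple $(2,2,3)$ remains, where $3d+1=\nu(2d-1)=10$.

In that case the common neighbours of a twin pair form two paths with five vertices each, so they span $8$ edges. For a diagonal pair of hooks, each of the two families in Lemma \ref{counts}(b) is an independent set. A hook has at most one neighbour in the second family, because that neighbour is determined by the raised bead, or by the hole, of the hook. So there are at most $6$ edges.\cqfd

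\subsection{Proof of Proposition \ref{P2}}

For a minimal matrix $c$ put $\zeta_{ab}=z(a,b,c_{ab})$. Differences of distinct $\zeta$'s are not integers, and
\begin{equation}\label{hooks}
H^i_\xi\succ H^j_\eta\iff\zeta_\xi+i>\zeta_\eta+j.
\end{equation}
If $\xi=(a,b)$ and $\eta=(a',b)$, then the root $(a,a',c_{a'b}-c_{ab}+j)$ has the sign of $j-(\zeta_\xi-\zeta_\eta)$. The same holds for column roots.

\medskip
\noindent\emph{Step 1: rows and columns.} Call two twin pairs \emph{linked} if all four edges between them are present. By Lemma \ref{counts}(c), this happens exactly when they lie over the same matrix, on collinear runners. So $\varphi$ induces a bijection $c\mapsto c'$ of minimal matrices. For each $c$ it also induces a bijection of runners preserving collinearity. In particular $l=1$ if and only if $l'=1$.

If $l\ge2$, this bijection either preserves or exchanges the two directions. Hooks on three runners of a column form a negative triangle, and hooks on three runners of a row form a positive one. So the directions are preserved unless $n=l=2$. In that case apply Lemma \ref{counts}(a) to the four edges between two linked pairs in a column. They lie in $2(d-1)$ negative triangles in total, and in at least $4(d-1)$ positive ones. For a row it is the reverse. So the directions are preserved in all cases.

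Thus $(n,l)=(n',l')$, and then $d=d'$ by Lemma \ref{counts}(c). Fix $c$. We name the runners over $c'$ after their preimages, and we write $\zeta'$ for the numbers attached to $c'$.

\medskip
\noindent\emph{Step 2: the matrix.} By Lemma \ref{counts}(a), vertical edges $R_\xi R_\eta$ and $C_\xi C_\eta$ lie in more negative triangles than vertical edges $R_\xi C_\eta$. The same holds for horizontal edges and positive triangles. So over $c$, the map $\varphi$ either preserves the letters $R,C$ on all runners, or exchanges them on all runners.

For opposite corners $\xi,\eta$ of a rectangle, Lemma \ref{counts}(b) gives
$$t(R_\xi,C_\eta)=2d+|\rho|,\qquad t(R_\xi,R_\eta)-t(C_\xi,C_\eta)=|d-1+\rho|-|d-1-\rho|.$$
These numbers determine $\rho$. So $\rho(c')=\rho(c)$ for all rectangles if the letters are preserved, and $\rho(c')=-\rho(c)$ if they are exchanged.

\medskip
\noindent\emph{Step 3: the case where the letters are exchanged.} For collinear $\xi,\eta$ put $\theta=\zeta_\xi-\zeta_\eta$ and $\theta'=\zeta'_\xi-\zeta'_\eta$. By (\ref{hooks}),
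$$\sgn\theta=\sgn\theta',\qquad\sgn\big(\theta\pm(d-1)\big)=\sgn\big(\theta'\mp(d-1)\big).$$
Hence $\theta$ and $\theta'$ have the same sign, and both exceed $d-1$ in absolute value. If $l=1$, the element of $\widehat W$ that matches the runners and takes $c$ to $c'$ maps $B$ to $B'$. It is admissible by Lemma \ref{active}, and we are done.

Let $l\ge2$. We derive a contradiction. Name the corners of a rectangle so that $0\le\rho=\rho(c)\le2$, and put $\epsilon=\sgn(\zeta_{21}-\zeta_{11})\sgn(\zeta_{21}-\zeta_{22})$.

Let $Z$ be a common neighbour of $R_{11}$ and $R_{22}$ that is not adjacent to $C_{11}$. By Lemma \ref{counts}(b), it arises from $R_{11}$ by removing the beads at relative levels $d-1$ on $11$ and $-1$ on $22$, and adding two beads on $12$ and $21$. The bead added on $21$ has relative level $j$ with $0\le j\le d-2+\rho$. By (\ref{orient}),
$$f(Z)-f(R_{11})=(\zeta_{21}-\zeta_{11}+j-d+1)(\zeta_{21}-\zeta_{22}+j+1).$$
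The first factor has the sign of $\zeta_{21}-\zeta_{11}$. The second lies between $\zeta_{21}-\zeta_{22}+1$ and $\zeta_{11}-\zeta_{12}+d-1$. The numbers $\zeta_{21}-\zeta_{22}$ and $\zeta_{11}-\zeta_{12}$ differ by $\rho\le2$ and exceed $d-1\geq1$ in absolute value, so they have the same sign. Thus $f(Z)-f(R_{11})$ has sign $\epsilon$ for every such $Z$.

Now work over $c'$. In $C_{11}$, fill the holes at relative levels $-d$ on $11$ and $0$ on $22$, and remove the beads at relative levels $-1$ on $21$ and $1-d-\rho$ on $12$. The result $Z'$ is adjacent to $C_{11}$ and $C_{22}$. It is not adjacent to $R_{11}$, by Lemma \ref{counts}(c). However,
$$f(Z')-f(C_{11})=-(\zeta'_{21}-\zeta'_{11}+d-1)(\zeta'_{21}-\zeta'_{22}-1)$$
has sign $-\epsilon$. Taking $Z=\varphi^{-1}(Z')$ gives the contradiction.

\medskip
We may now assume that the letters are preserved over every $c$. By Step 2, $c'-c$ has the form $(u_a+v_b)$ with $u_a,v_b\in\mZ$. So there is a unique $g_c\in\widehat W$ that agrees with $\varphi$ on the twins over $c$. Since $d=d'$, we have $g_cB=B'$.

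\medskip
\noindent\emph{Step 4: the roots visible over $c$.} We claim that $\theta$ and $\theta'$ lie on the same side of each integer $j$ with $|j|<d$. For $j=0$ and $j=\pm(d-1)$ this follows from (\ref{hooks}). So let $d\ge3$, and suppose that $\xi,\eta$ are in one column; rows are treated in the same way.

The negative triangles on the edge $R_\xi R_\eta$ have two kinds of third vertex. The first are the hooks on the other runners of the column, which are adjacent to both $C_\xi$ and $C_\eta$. The second are the configurations $Z_j$ $(0<j<d)$ with the partition $(j)$ on $\xi$ and $(d-j)$ on $\eta$. Now $Z_j$ is adjacent to $C_\xi$ only if $j=1$, and to $C_\eta$ only if $j=d-1$. So $\varphi$ preserves the set $\{Z_j\}$.

We have $f(R_\xi)-f(Z_j)=(d-j)(\theta+j)$. Hence the number of $j\in\{1,\dots,d-1\}$ with $\theta>-j$ is the same for $\theta$ and $\theta'$. Exchanging $\xi$ and $\eta$ completes the proof of the claim.

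Thus $g_c$ preserves the sign of every root $(a,a',c_{a'b}-c_{ab}+j)$ with $|j|<d$, and of the analogous column roots. Since $d\ge2$, Lemmas \ref{minimal}(i) and \ref{active} show that every active root has this form for some minimal $c$.

\medskip
\noindent\emph{Step 5: independence of $c$.} If $n=l=2$, all minimal matrices have the same sets of differences $c_{a'b}-c_{ab}$ and $c_{ab'}-c_{ab}$. So $g_c$ is admissible, and we are done. Otherwise, by Lemma \ref{minimal}(ii), it suffices to show that $g_c=g_{\tilde c}$ whenever $\tilde c$ is a minimal matrix obtained from $c$ by a swap. Name the corners of the swap so that $\rho(c)=2$.

Twins over two distinct matrices can only be adjacent if the matrices differ by a swap. A twin over $c$ on a runner outside the rectangle is adjacent to exactly one twin over $\tilde c$, namely the one with the same letter and runner. In contrast, $R_{11}$ is adjacent to the three twins $R_{12},R_{21},C_{22}$ over $\tilde c$. Likewise, each of $R_{22},C_{12},C_{21}$ is adjacent to three twins over $\tilde c$.

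The graph automorphism $g_c^{-1}\varphi$ fixes the twins over $c$. So it takes $\tilde c$ to a minimal matrix obtained from $c$ by a swap in the same rectangle. The opposite swap does not give a minimal matrix, so this matrix is $\tilde c$. Hence $g_c^{-1}g_{\tilde c}$ fixes $\tilde c$, and it fixes every runner outside the rectangle.

Suppose that $n\ge3$; the case $l\ge3$ is symmetric. Then $g_c^{-1}g_{\tilde c}$ fixes all columns, and all rows outside the rectangle. It cannot exchange the two remaining rows, because $\rho(\tilde c)=-2\ne0$. So it is the identity.\cqfd

\subsection{Proof of Proposition \ref{P3}}

The small blocks and their cardinalities are as follows.
$$\begin{array}{c|ccccc}
(n,l,d)&(2,1,2)&(2,1,3)&(2,1,4)&(3,1,2)&(2,2,2),\ |\rho|=0,1,2\\\hline
\#B&5&10&20&9&16,\ 18,\ 28
\end{array}$$
Here $\rho$ refers to a minimal matrix. The cardinalities are distinct, so $B$ and $B'$ have the same type. For $l=1$, Lemma \ref{active} shows that the Scopes class is given by the position of the differences $\zeta_a-\zeta_{a'}$ relative to the integers $j$ with $|j|<d$, up to a permutation of the rows.

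\medskip
\noindent\emph{Type $(2,1,d)$.} Number the runners so that $\theta=\zeta_1-\zeta_2>0$. The class is determined by $j_0=\min(\lfloor\theta\rfloor,d-1)$. Moving a bead of runner $1$ from relative level $i$ to $i-k$, and a bead of runner $2$ from $j$ to $j+k$, changes $f$ by $k(j+k-i-\theta)$.

If runner $2$ carries a non-empty partition, take for $i,j$ the highest beads and for $j+k$ the lowest hole. Then $f$ increases. If runner $2$ carries $\emptyset$ and runner $1$ carries $\lambda$, then $f$ can be increased exactly when $\ell(\lambda)-1>\theta$. So the number of vertices with no higher neighbour is the number of partitions of $d$ with at most $j_0+1$ parts. This number determines $j_0$.

\medskip
\noindent\emph{Type $(3,1,2)$.} Let $Z_a$ have one node on each runner other than $a$. The graph is complete tripartite, with parts $\{R_a,C_a,Z_a\}$. Normalize so that $\sum\zeta_a=0$. Up to a constant, $f$ takes the values $2\zeta_a+1$, $2\zeta_a-1$, $-\zeta_a$ on the part $a$.

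Listing the parts of the vertices in decreasing order of $f$ gives a word. The oriented graph determines this word up to renaming the letters. There are five classes. We represent each by a point $(\zeta_1-\zeta_2,\zeta_2-\zeta_3)$ of its chamber:
$$\begin{array}{ccccc}
(2,2)&(2,\frac12)&(\frac12,2)&(\frac34,\frac34)&(\frac14,\frac14)\\[1mm]
113222133&113223123&123122133&123123123&123321123
\end{array}$$
No two of these words differ by a renaming.

\medskip
\noindent\emph{Type $(2,2,2)$.} We show that the graph and its signs determine the twin pairs, so that Proposition \ref{P2} applies. A crossed edge exchanges two positions on $11,22$, at relative levels $i,i'$, with two positions on $12,21$, at relative levels $j,j'$, where $j+j'=i+i'+\rho$. Counting these together with the vertical and horizontal edges gives the following degrees.
$$\begin{array}{c|cccc}
|\rho|&\text{twins}&\text{two collinear nodes}&\text{two opposite nodes}&\text{non-minimal matrix}\\\hline
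0&7&8&6&10\\
1&9\text{ or }7&8&6&9\\
2&12\text{ or }10&11&9&-
\end{array}$$
When $\rho>0$, the twins of larger degree are $R_{11},R_{22},C_{12},C_{21}$. For $|\rho|=1$, a twin of degree $9$ has two neighbours of degree $7$, whereas a vertex over the non-minimal matrix has only one. So in each case the graph determines the set of twins. It remains to pair them.

If $\rho=0$, the twin pairs are the non-adjacent pairs of twins with $t=6$, by Lemma \ref{counts}(b),(c). If $|\rho|=1$, they are the non-adjacent pairs of twins with $t=6$ and different degrees.

Let $|\rho|=2$. A twin of degree $12$ is adjacent to three twins over the other minimal matrix, on three distinct runners. A twin of degree $10$ is adjacent to just one. So two twins of different degrees over different matrices have at most three twins as common neighbours. We can therefore recognize the non-adjacent pairs of different degrees over the same matrix, since they have at least four. These are the twin pairs, and the pairs $\{R_\xi,C_\eta\}$ with $\xi,\eta$ opposite corners.

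By Lemma \ref{counts}(a), a vertical edge between twins lies in more positive than negative triangles, and a horizontal one lies in more negative than positive triangles. A twin pair is joined to each twin among its common neighbours by two edges of the same kind. A pair on opposite corners is joined to it by one edge of each kind. This distinguishes the two cases.\cqfd

\section{Comparison of canonical bases for dominant multi-charges}

Let $l\geq2$, and let $B$ be a block of $\Fq[\bd s]$ of depth $d$. By Theorem \ref{T1}, the matrices of $B(\bd t)$ are constant for $t_1\gg\dots\gg t_l$. We denote them by $\Delta^\pm_\infty$. Recall the numbers $N_{bb'}$ from (\ref{N}), and consider the condition
\begin{equation}\label{stable}
t_b-t_{b+1}\ge N_{b,b+1}\qquad(1\le b<l).
\end{equation}

\begin{thm}\label{T3}
Let $\bd t\equiv\bd s\pmod n$.
\begin{itemize}
\item[\rm(i)] We have $\Delta^\pm_{B(\bd t)}=\Delta^\pm_\infty$ if and only if $t_b-t_{b'}\ge N_{bb'}$ for all $b<b'$ such that $N_{bb'}+N_{b'b}\ge2n$. Condition {\rm(\ref{stable})} is always sufficient, and it is necessary if $d\ge1$.
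\item[\rm(ii)] Let $d\ge2$ and $t_1\ge\dots\ge t_l$. If {\rm(\ref{stable})} fails, then no relabelling turns $\Delta^\pm_{B(\bd t)}$ into $\Delta^\pm_\infty$.
\item[\rm(iii)] Condition {\rm(\ref{stable})} holds if all $t_b-t_{b+1}\ge n(d+1)-1$. For $d\geq1$, no smaller bound depending only on $n$ and $d$ ensures that $\Delta^\pm_{B(\bd t)}=\Delta^\pm_\infty$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The first statement is a special case of Theorem \ref{T1}. By (\ref{N}) we have $N_{bb''}\le N_{bb'}+N_{b'b''}$, so (\ref{stable}) is sufficient. If $d\ge1$, then $N_{bb'}+N_{b'b}\ge2n$ for all pairs by (\ref{bounds}), so (\ref{stable}) is necessary.

(ii) Suppose that $B(\bd t)$ is similar to a very dominant block. In the latter, for each pair $(b,b')$, all active roots $(b,b',k)$ have the same sign. Admissible maps preserve this property. So $B(\bd t)$ has it too, by Theorem \ref{T2}. As in the proof of Theorem \ref{T1}, this means that for $b<b'$ either $t_b-t_{b'}\ge N_{bb'}$ or $t_b-t_{b'}<2n-N_{b'b}$. The second alternative is impossible, because $N_{b'b}\ge2n$ and $t_b\ge t_{b'}$.

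(iii) By (\ref{bounds}), the hypothesis gives $t_b-t_{b+1}>N_{b,b+1}-n$. The two sides are congruent modulo $n$, so (\ref{stable}) follows. For sharpness take $l=2$ and a matrix $c$ whose differences $c_{a1}-c_{a2}$ are $0,2,\dots,2$. It is minimal, and $N_{12}=nd+2(n-1)$. So (\ref{stable}) fails for $t_1-t_2=n(d+1)-2$.
\end{proof}

\begin{remark}
Part (ii) is false for $d=1$. Take $\bd s=(0,0)$ and one node of each residue. Then $N_{12}=n$, so (\ref{stable}) fails for $\bd s$. But the rotation $\dot\pi$ takes $B(0,0)$ to the stable block $B(n,0)$.\fini
\end{remark}

\begin{remark}
We recover the bound conjectured in \cite[Rem.~5.3]{Y1}. Suppose that $t_b-t_{b+1}<N_{b,b+1}$. By Lemma \ref{active}, $(b+1,b,0)$-moves occur in $B(\bd t)$. So some multi-partition $\bd\lambda$ of the block satisfies $t_{b+1}+\lambda_1^{(b+1)}\ge t_b+1-\ell(\lambda^{(b)})$, which forces $t_b-t_{b+1}<|\bd\lambda|$. The true threshold is usually far smaller, since by (\ref{bounds}) it is controlled by the depth rather than by the size.\fini
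\end{remark}

\begin{thebibliography}{RSVV}
\bibitem[C]{C} K. Coulembier, \emph{The classification of blocks in BGG category $\mathcal O$}, arXiv:1903.02717.
\bibitem[CR]{CR} J. Chuang, R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008), 245--298.
\bibitem[CT]{CT} J. Chuang, K. M. Tan, \emph{Scopes equivalence for blocks of Ariki--Koike algebras}, arXiv:2608.11568.
\bibitem[DE]{DE} S. Danz, K. Erdmann, \emph{On Ext-quivers of blocks of weight two for symmetric groups}, arXiv:2008.10999.
\bibitem[F]{F} M. Fayers, \emph{Core blocks of Ariki--Koike algebras}, J. Algebraic Combin. \textbf{26} (2007), 47--81.
\bibitem[I]{I} K. Iijima, \emph{A comparison of $q$-decomposition numbers in the $q$-deformed Fock spaces of higher levels}, arXiv:1102.1780.
\bibitem[JMMO]{JMMO} M. Jimbo, K. Misra, T. Miwa, M. Okado, \emph{Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}_n)$ at $q=0$}, Commun. Math. Phys. \textbf{136} (1991), 543--566.
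\bibitem[L]{L} I. Losev, \emph{Proof of Varagnolo--Vasserot conjecture on cyclotomic categories $\mathcal O$}, Selecta Math. \textbf{22} (2016), 631--668.
\bibitem[LM]{LM} B. Leclerc, H. Miyachi, \emph{Some closed formulas for canonical bases of Fock spaces}, Represent. Theory \textbf{6} (2002), 290--312.
\bibitem[R]{R} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. \textbf{8} (2008), 119--158.
\bibitem[RH]{RH} S. Ryom-Hansen, \emph{The Schaper formula and the Lascoux, Leclerc and Thibon algorithm}, Lett. Math. Phys. \textbf{64} (2003), 213--219.
\bibitem[Ri]{Ri} M. J. Richards, \emph{Some decomposition numbers for Hecke algebras of general linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 383--402.
\bibitem[RSVV]{RSVV} R. Rouquier, P. Shan, M. Varagnolo, E. Vasserot, \emph{Categorifications and cyclotomic rational double affine Hecke algebras}, Invent. Math. \textbf{204} (2016), 671--786.
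\bibitem[Ry]{Ry} H. J. Ryser, \emph{Combinatorial properties of matrices of zeros and ones}, Canad. J. Math. \textbf{9} (1957), 371--377.
\bibitem[S]{S} J. Scopes, \emph{Cartan matrices and Morita equivalence for blocks of the symmetric groups}, J. Algebra \textbf{142} (1991), 441--455.
\bibitem[Sa]{Sa} B. Sambale, \emph{Morita equivalent blocks of symmetric groups}, arXiv:1809.07467.
\bibitem[SVV]{SVV} P. Shan, M. Varagnolo, E. Vasserot, \emph{Koszul duality of affine Kac--Moody algebras and cyclotomic rational double affine Hecke algebras}, Adv. Math. \textbf{262} (2014), 370--435.
\bibitem[U]{U} D. Uglov, \emph{Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials}, in Physical Combinatorics, Progr. Math. \textbf{191}, Birkh\"auser (2000).
\bibitem[W1]{W1} B. Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, arXiv:1306.0074.
\bibitem[W2]{W2} B. Webster, \emph{RoCK blocks for affine categorical representations}, arXiv:2301.01613.
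\bibitem[Y1]{Y1} X. Yvonne, \emph{Canonical bases of higher-level $q$-deformed Fock spaces}, arXiv:math/0606212.
\bibitem[Y2]{Y2} X. Yvonne, \emph{A conjecture for $q$-decomposition matrices of cyclotomic $v$-Schur algebras}, arXiv:math/0505379.
\end{thebibliography}
\end{document}
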